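# ORBGRAND Beyond the Random-Coding Expansion: Higher Rates and a Converse for All Codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Zhang obtained a third-order achievable rate expansion for ordered reliability bits GRAND (ORBGRAND), with leading term $I_{\rm ORB}$, and later showed that it is exact for i.i.d. random codebooks. This paper shows that better codes improve the leading term itself. Linear codes exceed $I_{\rm ORB}$ on the BPSK-modulated Gaussian channel at every signal-to-noise ratio (SNR) up to 1 dB, and under Rayleigh fading at every SNR. We then prove a converse for all codes and every error probability below one. It determines the optimal leading term up to a factor $1+O(\sqrt{I_{\rm ORB}})$, without any symmetry assumption. As $I_{\rm ORB}\to0$, the optimum is $I_{\rm ORB}$ times an explicit factor between 1 and 4, and both extremes occur. On the Gaussian channel, the best codes attain exactly the fraction $3/\pi$ of capacity in the low-SNR limit. Finally, for every channel we determine the fourth-order term of the random-coding expansion.

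## I. Introduction

Guessing Random Additive Noise Decoding (GRAND) [2] tests error patterns in a prescribed order until one of them turns the hard decision into a codeword. ORBGRAND [3] derives this order from the ranks of the magnitudes of the log-likelihood ratios (LLRs). Using ranks simplifies implementation, but makes the decoder mismatched.

The rate $I_{\rm ORB}$ achieved by independent and identically distributed (i.i.d.) codebooks was found in [4], [5]. Rank companding removes the mismatch loss by changing the decoder [6]. For the unchanged decoder, let $R^\star_{\rm ORB}(n,\epsilon)$ be the largest rate of any length-$n$ code with average error probability at most $\epsilon$. Li and Zhang [1, Theorem 5] proved that

$$
R^\star_{\rm ORB}(n,\epsilon)\ge I_{\rm ORB}-\sqrt{\frac{V_{\rm ORB}}{n}}\,Q^{-1}(\epsilon)+\frac{\ln n}{2n}+O\!\left(\frac1n\right), \tag{1}
$$

where $Q$ is the Gaussian tail function, and asked for a converse specific to ORBGRAND. They subsequently matched (1) for the i.i.d. ensemble [7]. This leaves open whether other codes do better.

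For additive mismatched metrics, several ways to improve on i.i.d. coding are known. Constant-composition codes give the LM rate [9], [10], which was applied to ORBGRAND on symmetric channels in [8]. Coding over blocks of symbols [9] and superposition coding [11], [12] can give more, even with binary inputs [13]. Alsan and Telatar [14] found related gains from polar transforms under a different decoder. Single-letter converses based on auxiliary receivers appear in [15], [16]. To our knowledge, none of these works decides whether $I_{\rm ORB}$ is optimal on the Gaussian channel.

In this paper, we improve (1) and bound the room for further improvement.

1. **A larger first-order term.** Under either of two explicit conditions, there is $\Delta>0$ such that
$$
R^\star_{\rm ORB}(n,\epsilon)\ge I_{\rm ORB}+\Delta-O(n^{-1/2}). \tag{2}
$$
In particular, among symmetric channels with a non-increasing reliability density, (1) is tight if and only if the reliability is uniform.

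2. **A converse for all codes.** For every channel and every $\epsilon\in(0,1)$, each limit point of $R^\star_{\rm ORB}(n,\epsilon)$ equals
$$
\frac{I_{\rm ORB}}{1-3(\mathbb E\mathsf Z)^2}\left(1+O\big(\sqrt{I_{\rm ORB}}\big)\right). \tag{3}
$$
Here $\mathsf Z$ is the signed reliability quantile, $|\mathbb E\mathsf Z|\le1/2$, and the implied constant is absolute. For symmetric channels the relative error is $O(I_{\rm ORB})$.

3. **The fourth-order term.** For every channel, the remainder in (1) can be replaced by $c_\epsilon/n+o(1/n)$, with an explicit $c_\epsilon$ that is optimal for the i.i.d. ensemble.

The code constructions behind (2) are of known types. The new point is a crossing argument that proves a strict gain. The main step toward (3) is a contraction argument. It shows that any code decodable by ORBGRAND has a subcode of the same rate with vanishing bit error rate on a binary symmetric channel (BSC) whose capacity is given by (3). We do not determine the exact optimal rate at a general SNR.

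Section II fixes the model. Sections III, IV and V prove the three results, Section VI treats Gaussian and fading channels, and Section VII concludes. Auxiliary proofs are collected in the appendices.

## II. System Model

We follow the notation of [1]. Vectors are underlined, a prime on a random variable denotes an independent copy, and rates are in nats. The standard Gaussian density is $\phi$.

### A. Channel Model

The channel is memoryless, with inputs $\pm1$ and output densities $q^\pm$. The LLR is $\mathsf L=\ln(q^+(\mathsf Y)/q^-(\mathsf Y))$ and the reliability is $\Lambda=|\mathsf L|$. As in [1], the following holds throughout.

**Assumption 1.** $\Lambda$ is finite and continuously distributed.

Single-letter expectations refer to a uniform input $\mathsf X$. The channel is *symmetric* if $\mathsf{XL}$ is independent of $\mathsf X$. Let $\Psi_p$ be the distribution function of $\Lambda$ when $\Pr[\mathsf X=1]=p$, and put $\Psi=\Psi_{1/2}$. Define

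$$
\mathsf W=\Psi(\Lambda),\qquad \mathsf Z=\operatorname{sgn}(\mathsf L)\mathsf W,\qquad \mathsf T=\mathsf{XZ},\qquad m=\mathbb E\mathsf T,\qquad v=\operatorname{Var}\mathsf Z .
$$

Then $\mathsf W$ is uniform on $[0,1]$, so $v=\frac13-(\mathbb E\mathsf Z)^2\in[\frac1{12},\frac13]$. Bayes' rule gives

$$
\mathbb E[\operatorname{sgn}\mathsf T\mid\Lambda]=\tanh(\Lambda/2). \tag{4}
$$

The parameter $\mu\in(0,1/4)$ of [1] is

$$
\mu=\mathbb E[\mathsf W\mathbf 1(\mathsf T<0)]=\tfrac12\Pr[\mathsf T+\mathsf T'<0]=\tfrac14-\tfrac m2 . \tag{5}
$$

Let $K(\theta)=\int_0^1\ln\frac{1+e^{\theta x}}2\,dx$. For $d\in(0,1/4)$, let $I(d)=\max_\theta\{\theta d-K(\theta)\}$, with maximizer $\theta_d<0$. Then $I_{\rm ORB}=I(\mu)$. With $\beta=-\theta_\mu/2$ and $\tau=\tanh(\beta\mathsf T)$, this becomes

$$
I_{\rm ORB}=\beta m-\mathbb E\ln\cosh(\beta\mathsf W)=\mathbb E\ln(1+\tau),\qquad m=\mathbb E[\mathsf W\tanh(\beta\mathsf W)]. \tag{6}
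$$

As $m\to0$, we have $\beta=3m+O(m^3)$ and $I_{\rm ORB}=\frac32m^2+O(m^4)$.

Finally, put

$$
\eta(t)=\Pr[\mathsf T<-t]-2\mu,\qquad \sigma^2=\mathbb E\,\eta(\mathsf T)^2,\qquad V_{\rm ORB}=4\beta^2\sigma^2 .
$$

This agrees with [1], where $\sigma^2>0$ is defined as the variance of a variable equal to $\eta(\mathsf T)+2\mu$.

### B. ORBGRAND

Let $\mathsf R_i$ be the rank of $\Lambda_i$ in increasing order, and let $\hat{\mathsf Z}_i=\operatorname{sgn}(\mathsf L_i)\mathsf R_i/n$. As in [1], there is no query limit. ORBGRAND then returns a codeword minimizing $\sum_i\mathsf R_i\mathbf 1(x_i\mathsf L_i<0)$, or equivalently maximizing $\langle\underline x,\hat{\underline{\mathsf Z}}\rangle$. Our results hold for every tie-breaking rule. Write

$$
C^-_\epsilon=\liminf_{n\to\infty}R^\star_{\rm ORB}(n,\epsilon),\qquad C^+_\epsilon=\limsup_{n\to\infty}R^\star_{\rm ORB}(n,\epsilon).
$$

The next lemma replaces the ranks by the quantiles $\mathsf Z^{(p)}=\operatorname{sgn}(\mathsf L)\Psi_p(\Lambda)$.

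**Lemma 1.** If a fixed word with $pn$ entries equal to $+1$ is sent, then $\mathbb E\|\hat{\underline{\mathsf Z}}-\underline{\mathsf Z}^{(p)}\|_1\le2\sqrt n$. The same bound holds with $p=1/2$ for a uniformly random word.

*Proof:* Given $\Lambda_i$, the variable $\mathsf R_i-1$ is a sum of $n-1$ independent indicators. Thus $\mathsf R_i$ has conditional variance at most $n/4$ and conditional mean within 1 of $n\Psi_p(\Lambda_i)$. Each coordinate contributes at most $1/(2\sqrt n)+1/n$. ∎

## III. Achievable Rates of Structured Codes

### A. Three Achievable Rates

For $b\in(0,1)$, let $\xi=\operatorname{artanh}(b\tau)$ and define the concave function

$$
J_b(\rho)=\mathbb E[\rho b\xi-\ln\cosh(\rho\xi)].
$$

For $\gamma>0$, $a\in\mathbb R$ and an integer $k\ge2$, put

$$
\begin{aligned}
R_{\rm bal}(\gamma,a)&=\gamma m-\mathbb E\ln\cosh(\gamma\mathsf Z+a),\\
R_{\rm lin}(k)&=I_{\rm ORB}-\tfrac1k\,\mathbb E\ln(1+\tau_1\cdots\tau_k),\\
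R_{\rm sup}(b)&=I_{\rm ORB}+\max_{0\le\rho\le1}J_b(\rho)-J_b(1),
\end{aligned}
$$

where the $\tau_i$ are independent copies of $\tau$. For the additive metric $x\mathsf Z$, these are instances of the LM rate [10], the multi-letter rate [9], and the superposition rate [11], [12]. We prove directly that the rank-based decoder attains them.

**Theorem 1 (Structured codes).** Let $R$ be any of these three rates. For every $\epsilon\in(0,1)$,

$$
R^\star_{\rm ORB}(n,\epsilon)\ge R-O(n^{-1/2}).
$$

The rate $R_{\rm lin}(k)$ is attained by cosets of linear codes, and by linear codes if the channel is symmetric.

*Proof:* Assume $R>0$. In each ensemble below, Lemma 1 gives $\mathbb E\|\hat{\underline{\mathsf Z}}-\underline{\mathsf Z}\|_1\le3\sqrt n$. Outside a set of outputs of probability at most $\epsilon/3$, an error therefore requires a competing codeword $\underline x$ with

$$
\langle\underline x-\underline{\mathsf X},\underline{\mathsf Z}\rangle\ge-18\sqrt n/\epsilon . \tag{7}
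$$

We bound the conditional probability of this event using Markov's inequality and the union bound.

*Balanced codes.* Draw $M$ codewords independently and uniformly among the words with $\lceil n/2\rceil$ entries $+1$. Here $|\Psi_p-\Psi|\le1/n$. These words make up at least a fraction $1/(n+1)$ of all words, and their coordinate sum is 0 or 1. Given $(\underline{\mathsf X},\underline{\mathsf Y})$, the probability of (7) is at most

$$
Me^{O(\sqrt n)}\prod_{i=1}^n e^{-\gamma\mathsf T_i}\cosh(\gamma\mathsf Z_i+a). \tag{8}
$$

Given $\underline{\mathsf X}$, the logarithm of the product has mean $-nR_{\rm bal}+O(1)$.

*Linear codes.* For the remaining ensembles we use

$$
e^{\beta\langle\underline x-\underline{\mathsf X},\underline{\mathsf Z}\rangle}=\prod_{i=1}^n\frac{1+x_i\mathsf X_i\tau_i}{1+\tau_i}. \tag{9}
$$

Choose $\lfloor n/k\rfloor$ disjoint blocks of $k$ positions. Let $\mathcal B$ be the multiplicative group of words whose product on each block is 1. Encode $\mathbb F_2^\ell$, where $M=2^\ell$, by a uniformly random homomorphism into $\mathcal B$. Then multiply all codewords coordinatewise by one independent uniform word.

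The sent word is uniform. For each competitor, $(x_i\mathsf X_i)_i$ is uniform on $\mathcal B$ and independent of $(\underline{\mathsf X},\underline{\mathsf Y})$. Averaging (9) gives the bound

$$
Me^{O(\sqrt n)}\prod_{i=1}^n(1+\tau_i)^{-1}\prod_{\text{blocks }B}\Big(1+\prod_{i\in B}\tau_i\Big). \tag{10}
$$

The logarithm of the products has mean $-nR_{\rm lin}+O(1)$. On a symmetric channel the law of $\underline{\mathsf T}$ does not depend on the sent word, so the random shift can be omitted.

*Superposition codes.* If $J_b'(1)\ge0$, then $R_{\rm sup}=R_{\rm bal}(\beta,0)$ and we are done. Otherwise let $\rho$ maximize $J_b$ on $[0,1]$, and set

$$
R_0=J_b(\rho),\qquad R_1=I_{\rm ORB}-J_b(1).
$$

By (4), $J_b'(0)>0$, so $\rho>0$ and $R_0>0$. The function $g(x)=x\tanh x-\ln\cosh x$ increases with $|x|$. Hence $J_b'(1)<0$ and (6) give

$$
J_b(1)<\mathbb Eg(\xi)\le\mathbb Eg(\beta\mathsf T)=I_{\rm ORB},
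$$

so $R_1>0$.

Draw $M_0$ independent uniform centers. For each center, form $M_1$ codewords by multiplying it by independent vectors of i.i.d. signs with mean $b$. Let $\underline{\mathsf V}$ be the sign vector of the sent word. It is independent of $(\underline{\mathsf X},\underline{\mathsf Y})$, and we condition on it too. By (9), competitors with the same center contribute at most

$$
M_1e^{O(\sqrt n)}\prod_{i=1}^n\frac{1+b\mathsf V_i\tau_i}{1+\tau_i}. \tag{11}
$$

For each other center, condition on that center, use $\min\{1,y\}\le y^\rho$, and then average over it. Since $1\pm b\tau=e^{\pm\xi}/\cosh\xi$, these centers contribute at most

$$
M_0M_1^\rho e^{O(\sqrt n)}\prod_{i=1}^n\frac{\cosh(\rho\xi_i)}{\big((1+\tau_i)\cosh\xi_i\big)^\rho}. \tag{12}
$$

The logarithms of the products in (11) and (12) have means $-nR_1$ and $-n(R_0+\rho R_1)$.

In (8) and (10)–(12), each such logarithm is a sum of independent bounded terms, conditionally on $\underline{\mathsf X}$ in the case of (8). By Chebyshev's inequality, these sums lie within $O(\sqrt n)$ of their means outside an event of probability $\epsilon/3$. Take $\ln M=nR-c\sqrt n+O(1)$, or $\ln M_j=nR_j-c\sqrt n+O(1)$ for superposition. For a large enough constant $c$, the conditional bounds tend to zero. ∎

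### B. Strict Improvement of the First-Order Term

We say that the channel has the *crossing property* if there is $\lambda_0\ge0$ such that

$$
2\beta\Psi(\lambda)\ge\lambda\ \text{ for }0\le\lambda<\lambda_0,\qquad 2\beta\Psi(\lambda)\le\lambda\ \text{ for }\lambda>\lambda_0 . \tag{13}
$$

This holds whenever $\Psi(\lambda)/\lambda$ is non-increasing, and in particular when $\Lambda$ has a non-increasing density on $(0,\infty)$. We call $\Lambda$ *uniform* if it is uniformly distributed on some interval $[0,\lambda_1]$.

**Theorem 2 (First-order improvement).** The bound (2) holds with some $\Delta>0$, independent of $\epsilon$, in each of the following cases.

(a) $\mathbb E\tanh(\beta\mathsf Z)\ne0$. One may take $\Delta=\frac12(\mathbb E\tanh(\beta\mathsf Z))^2$.

(b) The channel has the crossing property and $\Lambda$ is not uniform. Then $R_{\rm sup}(b)>I_{\rm ORB}$ for every $b\in(0,1)$, and for all large $k$,

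$$
R_{\rm lin}(k)-I_{\rm ORB}\ge\frac1k\left(\frac14(\mathbb E\tau^2)^k-(\mathbb E\tau)^k\right)>0. \tag{14}
$$

*Proof:* The function $a\mapsto R_{\rm bal}(\beta,a)$ equals $I_{\rm ORB}$ at zero and has derivative $-\mathbb E\tanh(\beta\mathsf Z)$ there. Its second derivative is at least $-1$. This proves (a).

For (b), let $\delta=\tanh(\beta\mathsf W)-\tanh(\Lambda/2)$. Equations (4) and (6) give $\mathbb E[\mathsf W\delta]=0$. Since $\Lambda$ is not uniform, $\delta$ is not almost surely zero, so it takes both signs. By (13), $\delta\ge0$ for $\mathsf W<w_0$ and $\delta\le0$ for $\mathsf W>w_0$, where $w_0=\Psi(\lambda_0)\in(0,1)$.

If $f$ is strictly concave on $[0,1]$ with $f(0)=0$, then $f(w)/w$ is strictly decreasing. Therefore

$$
\mathbb E[\delta f(\mathsf W)]=\mathbb E\left[\mathsf W\delta\left(\frac{f(\mathsf W)}{\mathsf W}-\frac{f(w_0)}{w_0}\right)\right]>0. \tag{15}
$$

Taking $f(w)=\tanh(\beta w)$ and using (4) gives $\mathbb E\tau^2>\mathbb E\tau>0$. Now (14) follows from $\ln(1+x)\le x-x^2/4$ on $(-1,1]$.

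The function $f_b(w)=\operatorname{artanh}(b\tanh\beta w)$ has derivative $b\beta/(1+(1-b^2)\sinh^2\beta w)$, so it is also strictly concave. Thus

$$
-J_b'(1)=b\,\mathbb E[\xi(\tau-1)]=b\,\mathbb E[\delta f_b(\mathsf W)]>0, \tag{16}
$$

which gives $R_{\rm sup}(b)>I_{\rm ORB}$. ∎

Case (a) is the usual gain from fixing the composition, and never occurs on a symmetric channel. Case (b) yields a complete answer for a class of symmetric channels.

**Corollary 1.** Suppose the channel is symmetric and has the crossing property. If $\Lambda$ is uniform, (1) holds with equality. Otherwise its first-order term is strictly suboptimal.

*Proof:* Only the uniform case remains. There (4) and (6) force $\Lambda=2\beta\mathsf W$, so $\mathsf T$ has density $1/(1+e^{-2\beta t})$ on $[-1,1]$. The information density is $\ln(1+\tau)$, and integration shows that it differs from $-2\beta\eta(\mathsf T)$ by a constant. It is bounded, has mean $I_{\rm ORB}$ and variance $V_{\rm ORB}$, and has the same law under both inputs. The meta-converse and its expansion [19, Theorem 28 and Lemma 58] then bound the rate of every code, under any decoder, by the right side of (1). ∎

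## IV. Converse Analysis for Arbitrary Codes

### A. Setup and Two Notions of Decodability

Fix $\epsilon\in(0,1)$ and take codes along a subsequence whose rates tend to $C_\epsilon^+$. Put $\alpha=(1-\epsilon)/2$. At least a fraction $\alpha$ of the messages are decoded correctly with probability at least $\alpha$, and at most $1/\alpha$ of these can share a codeword. Keep their distinct codewords of the most frequent composition $p_n$.

After passing to a further subsequence, we obtain sets $\mathcal C_n$ with $p_n\to p$ and $n^{-1}\ln|\mathcal C_n|\to C^+_\epsilon$. Each word of $\mathcal C_n$, when sent, maximizes $\langle\cdot,\hat{\underline{\mathsf Z}}\rangle$ over $\mathcal C_n$ with probability at least $\alpha$.

A *field* $\mathsf A$ is a bounded random variable whose law is specified separately for each input sign. Moments and conditional expectations of fields are taken separately for each sign, and conditions on them must hold for both.

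Let $\underline{\mathsf X}$ be uniform on $\mathcal C_n$. Given $\underline{\mathsf X}$, draw the $\mathsf A_i$ independently, each from the law attached to $\mathsf X_i$. Define

$$
\Sigma_{\mathsf A}(\underline x)=\sum_{i:\,x_i\ne\mathsf X_i}\mathsf A_i,
$$

$$
G_n(\mathsf A)=\frac1n\mathbb E\max_{\underline x\in\mathcal C_n}\{-\Sigma_{\mathsf A}(\underline x)\},\qquad F_n(\mathsf A)=\frac1n\mathbb E\ln\sum_{\underline x\in\mathcal C_n}e^{-\Sigma_{\mathsf A}(\underline x)} .
$$

Then $0\le G_n\le F_n$. Let $\mathcal G$ and $\mathcal F$ be the classes of fields with $G_n\to0$ and $F_n\to0$, respectively. Decodability by ORBGRAND places a field in $\mathcal G$, whereas moment comparisons apply to $\mathcal F$. The proof moves between the two classes.

**Lemma 2.** We have $\mathcal F\subset\mathcal G$, and $\mathcal G$ is closed under multiplication by positive constants. For jointly distributed fields $\mathsf A,\mathsf B$:

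(a) if $\mathsf A\in\mathcal F$ and $\mathsf B\in\mathcal G$, then $\mathsf A+\mathsf B\in\mathcal F$;

(b) if $\mathsf A\in\mathcal G$, then $\mathbb E[\mathsf A\mid\mathsf B]\in\mathcal G$.

*Proof:* The first two claims are immediate. Part (a) follows from $F_n(\mathsf A+\mathsf B)\le F_n(\mathsf A)+G_n(\mathsf B)$. Part (b) is Jensen's inequality for a maximum of linear functions. ∎

**Lemma 3.** For every constant $\nu$, the field $\mathsf X(\mathsf Z^{(p)}-\nu)$ belongs to $\mathcal G$.

*Proof:* See Appendix A.

Let $\mathsf S_t$ be the $\{\pm1\}$-valued field with mean $t$ under both inputs. It is the multiplicative noise of a BSC with reliability $\lambda_t=\ln\frac{1+t}{1-t}$ and capacity $C_{\rm BSC}(t)=t^2/2+O(t^4)$.

**Lemma 4.** If $\mathsf S_s\in\mathcal G$ and $0<s<t<1$, then $\lambda_t\mathsf S_t\in\mathcal F$ and $C^+_\epsilon\le C_{\rm BSC}(t)$.

*Proof:* See Appendix B.

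The next lemma is a one-sided form of Lindeberg's replacement argument; see [17] for its use with free energies. A small increase of the mean absorbs the replacement error entirely.

**Lemma 5.** If $|\mathsf A|,|\mathsf B|\le1$ and

$$
\mathbb E\mathsf B-\mathbb E\mathsf A\ge|\mathbb E\mathsf B^2-\mathbb E\mathsf A^2|+|\mathbb E\mathsf B^3-\mathbb E\mathsf A^3|+\mathbb E\mathsf A^4+\mathbb E\mathsf B^4, \tag{17}
$$

then $F_n(\mathsf B)\le F_n(\mathsf A)$.

*Proof:* See Appendix C.

### B. Bounds on the Optimal First-Order Term

**Theorem 3 (Converse for all codes).** There is an absolute constant $c_1$ such that, for every channel and every $\epsilon\in(0,1)$,

$$
\frac{m^2}{2v}\le C^-_\epsilon\le C^+_\epsilon\le\frac{m^2}{2v}+c_1m^3 . \tag{18}
$$

For symmetric channels, moreover,

$$
C^+_\epsilon\le\tfrac32m^2+c_1m^4\qquad\text{and}\qquad C^+_\epsilon\le\big(1-\sqrt{2\mu}\big)\ln2 . \tag{19}
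$$

*Proof:* For the lower bound, use $R_{\rm bal}$ with $\gamma=m/v$ and $a=-\gamma\mathbb E\mathsf Z$, together with $\ln\cosh x\le x^2/2$.

Steps 1–4 prove the upper bound in (18) and the first bound in (19). Since $C^+_\epsilon\le\ln2$, we may assume in these steps that $m$ is below a small absolute constant. All implied constants are absolute. Set $r=2$ in general and $r=3$ in the symmetric case.

*Step 1: Normalization.* Let $\nu$ and $v_p$ be the mean and variance of $\mathsf Z^{(p)}$ under the uniform input. By Lemmas 2 and 3,

$$
\mathsf N=\mathsf X(\mathsf Z^{(p)}-\nu)/\sqrt{v_p}\in\mathcal G .
$$

Under each input sign, $\mathsf N$ has the same mean $t_0=\mathbb E[\mathsf X\mathsf Z^{(p)}]/\sqrt{v_p}$.

The total variation distance between $q^+$ and $q^-$ is $\mathbb E\tanh(\Lambda/2)$. Both $\mathsf W$ and $\tanh(\Lambda/2)$ increase with $\Lambda$, so this distance is at most $2\mathbb E[\mathsf W\tanh(\Lambda/2)]=2m$. It follows that

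$$
|\Psi_p-\Psi|\le m,\qquad |\mathbb E[\mathsf X\mathsf Z^{(p)}]-m|\le2m^2,\qquad v_p=v+O(m).
$$

Hence $|\mathsf N|\le6$ and $t_0=m/\sqrt v+O(m^2)$. The second moments of $\mathsf N$ under the two signs average to 1 and differ by $O(m)$.

In the symmetric case, $\mathsf N=\sqrt3\,\mathsf T$ and $t_0=\sqrt3\,m$. The second moment is exactly 1, and (4) gives $0\le\mathbb E\mathsf N^3\le3t_0$. In both cases, therefore,

$$
\mathbb E\mathsf N^2=1+O(t_0^{r-1}),\qquad \mathbb E\mathsf N^3=O(t_0^{r-2}). \tag{20}
$$

*Step 2: A coarse bound.* Define

$$
t_*=\inf\{t\in(0,1):\mathsf S_t\in\mathcal G\}.
$$

Put $c=1/30$ and $t=t_0/c\le1/2$. For each input sign, generate a sign $\mathsf S$ from $\mathsf N$ with

$$
\mathbb E[\mathsf S\mid\mathsf N]=t+\frac{c(1-t^2)}{\operatorname{Var}\mathsf N}(\mathsf N-t_0).
$$

The right side lies in $[-1,1]$ because $\operatorname{Var}\mathsf N\ge1/2$ and $|\mathsf N-t_0|\le7$. Then $\mathbb E\mathsf S=t$ and $\mathbb E[\mathsf{NS}]=c$. Thus $\mathsf N-c\mathsf S$ is orthogonal to both 1 and $\mathsf S$, which means $\mathbb E[\mathsf N\mid\mathsf S]=c\mathsf S$. Lemma 2 gives

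$$
t_*\le30t_0 . \tag{21}
$$

*Step 3: Comparison in both directions.* Let $\mathsf N_u=\mathsf N+u-t_0$, a field with mean $u$. Suppose $t\ge t_0$ is small and $0<\lambda\le12t$. Consider any two fields of the form $\lambda\mathsf N_u$ or $\lambda\mathsf S_u$, with indices in $[t,2t]$. They are bounded by 1, and by (20) the right side of (17) is

$$
O(\lambda^2t^{r-1}+\lambda^3t^{r-2}+\lambda^4)\le c_2\lambda t^r
$$

for an absolute constant $c_2$. Write $t^+=t+c_2t^r$, which is at most $2t$ for small $t$. Lemma 5 yields

$$
\lambda\mathsf S_t\in\mathcal F\ \Rightarrow\ \lambda\mathsf N_{t^+}\in\mathcal F,\qquad\qquad \lambda\mathsf N_t\in\mathcal F\ \Rightarrow\ \lambda\mathsf S_{t^+}\in\mathcal F . \tag{22}
$$

*Step 4: Contraction.* Suppose $t_*>t_0$, and take $t\in(t_*,2t_*)$. By (21), $t$ is small, so $\lambda_t\le3t$. Lemma 4 gives $\lambda_t\mathsf S_t\in\mathcal F$, and then (22) gives $\lambda_t\mathsf N_{t^+}\in\mathcal F$.

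Add the field $\lambda_t\mathsf N\in\mathcal G$, using the same realization of $\mathsf N$. By Lemma 2(a),

$$
2\lambda_t\mathsf N_u\in\mathcal F,\qquad u=\frac{t^++t_0}2 .
$$

Here $\max\{t_0,t/2\}\le u\le2t$, so $2\lambda_t\le12u$. The second implication in (22) and Lemma 2 show that $\mathsf S_{u^+}\in\mathcal G$. Consequently

$$
t_*\le u^+\le\frac{t+t_0}2+9c_2t^r .
$$

Letting $t\downarrow t_*$ and using (21), we obtain

$$
t_*\le t_0+18c_2t_*^r=t_0+O(m^r).
$$

This bound is trivial if $t_*\le t_0$. Lemma 4 now gives $C^+_\epsilon\le C_{\rm BSC}(t_*)\le t_0^2/2+O(m^{r+1})$, as required.

*Step 5: The second bound in (19).* This step is an auxiliary-receiver argument in the spirit of [16]. Let the channel be symmetric, with $m$ arbitrary. Lemma 3 gives $\mathsf T\in\mathcal G$.

Fix $0<w<\sqrt{2\mu}$ and erase position $i$ when $\mathsf T_i\le w$. The erasures are i.i.d., are independent of $\underline{\mathsf X}$, and have probability at least $w$. Also,

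$$
\mathbb E[\mathsf T\mathbf 1(\mathsf T\le w)]\le-\mu+w^2/2<0 .
$$

Thus the field $\mathsf A=\mathbb E[\mathsf T\mid\mathbf 1(\mathsf T\le w)]\in\mathcal G$ equals a negative constant $-\kappa$ on erased positions.

Let $\hat{\underline{\mathsf X}}$ be the first word of $\mathcal C_n$ that agrees with $\underline{\mathsf X}$ on the unerased positions. Their Hamming distance is $-\Sigma_{\mathsf A}(\hat{\underline{\mathsf X}})/\kappa$, whose mean is $o(n)$. Fano's inequality, applied to each bit, gives $H(\underline{\mathsf X}\mid\hat{\underline{\mathsf X}})=o(n)$. Hence $C^+_\epsilon$ is at most the capacity of the erasure channel, which is at most $(1-w)\ln2$. Let $w\uparrow\sqrt{2\mu}$. ∎

**Corollary 2.** Formula (3) holds. For symmetric channels, $C^\pm_\epsilon=I_{\rm ORB}+O(I_{\rm ORB}^2)$. Along any sequence of channels with $I_{\rm ORB}\to0$, all limit points of $C^\pm_\epsilon/I_{\rm ORB}$ lie in $[1,4]$, and both endpoints occur.

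*Proof:* Combine Theorem 3 with $I_{\rm ORB}=\frac32m^2+O(m^4)$ and $3v=1-3(\mathbb E\mathsf Z)^2$. Symmetric channels give the limit 1. For the limit 4, take

$$
q^\pm(y)=1\pm\frac12\Big(y^j-\frac1{j+1}\Big),\qquad 0\le y\le1 .
$$

Assumption 1 holds, $m\le1/(j+1)$, and $\Pr[\mathsf L>0]=1-(j+1)^{-1/j}\to0$. Hence $\mathbb E\mathsf Z\to-1/2$ as $j\to\infty$. ∎

## V. Fourth-Order Achievable Rate Expansion

We now refine (1) for every channel, including those not covered by Theorem 2. Combining Edgeworth and strong large-deviation expansions follows Moulin's treatment of matched decoding [20]. Euler's constant also appears in the exact analysis of spherical random codes in [21].

### A. Distributions of the Two Decoding Metrics

For a uniform input, the metric of the sent word is $\mathsf D=n^{-2}\sum_i\mathsf R_i\mathbf 1(\mathsf T_i<0)$. This is a normalized Wilcoxon signed-rank statistic. Put $p_e=\Pr[\mathsf T<0]$ and

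$$
\kappa_3=\sigma^{-3}\Big(\mathbb E\,\eta(\mathsf T)^3+3\,\mathbb E\big[\eta(\mathsf T)\eta(\mathsf T')\mathbf 1(\mathsf T+\mathsf T'<0)\big]\Big).
$$

**Lemma 6.** Uniformly in $x$,

$$
\Pr\left[\frac{\sqrt n(\mathsf D-\mu)}\sigma\ge x\right]=Q(x)+\frac{\phi(x)}{\sqrt n}\left(\frac{p_e-\mu}\sigma+\frac{\kappa_3}6(x^2-1)\right)+o(n^{-1/2}).
$$

*Proof:* See Appendix D.

Given the output, the metric of an independent uniform word is distributed as $\zeta_n/n^2$, where $\zeta_n$ is the sum of a uniformly random subset of $\{1,\dots,n\}$. By [1, Theorem 3], uniformly for $d$ in a neighborhood of $\mu$,

$$
\Pr[\zeta_n\le n^2d]=\frac{A(d)}{\sqrt n}e^{-nI(d)}(1+o(1)),\qquad A(d)=\sqrt{\frac{1+e^{\theta_d}}{4\pi\theta_d^2K''(\theta_d)}} . \tag{23}
$$

### B. The Constant Term

Let $M_{\rm iid}(n,\epsilon)$ be the largest size for which the i.i.d. uniform ensemble has average ORBGRAND error probability at most $\epsilon$. Let $\gamma_{\rm E}$ be Euler's constant.

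**Theorem 4 (Fourth-order expansion).** For $\epsilon\in(0,1)$ and $z=Q^{-1}(\epsilon)$,

$$
nR^\star_{\rm ORB}(n,\epsilon)\ge\ln M_{\rm iid}(n,\epsilon)=nI_{\rm ORB}-z\sqrt{nV_{\rm ORB}}+\tfrac12\ln n+c_\epsilon+o(1),
$$

where

$$
c_\epsilon=\frac{\sigma^2z^2}{2K''(\theta_\mu)}-\ln A(\mu)-\gamma_{\rm E}-2\beta(p_e-\mu)-\frac{\kappa_3\sqrt{V_{\rm ORB}}}6(z^2-1).
$$

*Proof:* Fix $c\in\mathbb R$ and choose $M$ with

$$
\ln M=nI_{\rm ORB}-z\sqrt{nV_{\rm ORB}}+\tfrac12\ln n+c+o(1).
$$

Let $\psi_n(d)=1-(1-\Pr[\zeta_n\le n^2d])^{M-1}$. Whatever the tie-breaking rule, the ensemble error probability lies between $\mathbb E\psi_n(\mathsf D-n^{-2})$ and $\mathbb E\psi_n(\mathsf D)$. Both bounds increase with $M$.

Put $d_u=\mu+\sigma z/\sqrt n+u/(2\beta n)$. The map $u\mapsto\psi_n(d_u)$ is a distribution function. Let $\Gamma_n$ have this distribution, independently of $\mathsf D$. Then

$$
\mathbb E\psi_n(\mathsf D)=\Pr\left[\frac{\sqrt n(\mathsf D-\mu)}\sigma\ge z+\frac{\Gamma_n}{\sqrt{nV_{\rm ORB}}}\right]. \tag{24}
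$$

We have $I'(\mu)=-2\beta$ and $I''(\mu)=1/K''(\theta_\mu)$. Taylor's theorem and (23) give, uniformly for $|u|\le\ln n$,

$$
(M-1)\Pr[\zeta_n\le n^2d_u]=e^{u+c-c_0+o(1)},\qquad c_0=\frac{\sigma^2z^2}{2K''(\theta_\mu)}-\ln A(\mu).
$$

So $\Gamma_n$ converges in law to the distribution $1-\exp(-e^{u+c-c_0})$, whose mean is $c_0-c-\gamma_{\rm E}$.

The same estimate gives $\Pr[|\Gamma_n|>u]=O(e^{-u})$ for $0\le u\le\ln n$. Truncating $\Gamma_n$ at $\pm\ln n$ therefore changes (24) by $O(1/n)$. The truncated variables have bounded second moments, so their means converge to $c_0-c-\gamma_{\rm E}$. Applying Lemma 6 conditionally on $\Gamma_n$ and expanding around $z$, we obtain

$$
\mathbb E\psi_n(\mathsf D)=\epsilon+\frac{\phi(z)}{\sqrt{nV_{\rm ORB}}}(c-c_\epsilon)+o(n^{-1/2}).
$$

Replacing $\mathsf D$ by $\mathsf D-n^{-2}$ shifts $\Gamma_n$ by $2\beta/n$, so the lower bound has the same expansion. For large $n$, the error probability is thus below $\epsilon$ if $c<c_\epsilon$. If $c>c_\epsilon$, it exceeds $\epsilon$ for this $M$ and every larger one. ∎

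## VI. Gaussian and Fading Channels

Let $\mathsf Y=\sqrt P\,\mathsf{HX}+\mathsf G$, where $\mathsf G$ is standard Gaussian and $P$ is the SNR. For the additive white Gaussian noise (AWGN) channel, $\mathsf H=1$. For Rayleigh fading, $\mathsf H^2$ is a unit exponential, drawn independently for each symbol, and $\mathsf H$ is known to the receiver. Both channels are symmetric. On the AWGN channel, (5) gives $\mu=\frac12Q(\sqrt{2P})$.

**Proposition 1.** Linear codes achieve a rate strictly above $I_{\rm ORB}$ on the AWGN channel for $0<P\le1.26$, which includes every SNR up to 1 dB. They do so on the Rayleigh channel for every $P>0$.

*Proof:* See Appendix E.

This covers the 0 dB and 1 dB operating points studied in [1]. The next result describes the optimum over all codes at both ends of the SNR range.

**Proposition 2.** Let $C$ be the capacity of the BPSK-modulated AWGN channel. There are constants $c_3,c_4>0$ such that, for small $P$ and every $\epsilon\in(0,1)$,

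$$
c_3P^3\le C^\pm_\epsilon-I_{\rm ORB}\le c_4P^2 .
$$

Moreover,

$$
\lim_{P\to0}\frac{C^\pm_\epsilon}C=\frac3\pi,\qquad\qquad \frac{\ln2-C^\pm_\epsilon}{\ln2-C}=\Theta(P^{1/4})\quad\text{as }P\to\infty .
$$

*Proof:* See Appendix F.

Thus no code avoids a loss of about 0.2 dB in the low-SNR limit. The constant $3/\pi$ is also the classical Gaussian efficiency of Wilcoxon tests [22]. At high SNR, the redundancy needed by ORBGRAND exceeds that of optimal decoding by an unbounded factor, whatever the code.

## VII. Conclusion

The expansion (1) describes i.i.d. random codes exactly, and Theorem 4 supplies its next term. It does not describe the best codes in general. Structured codes raise its leading term on standard channels, and Theorem 3 determines the optimal leading term asymptotically for all very noisy channels.

Two questions remain open here. The first is the exact value of $C^\pm_\epsilon$ at a fixed SNR. The second is whether every non-uniform reliability law allows a first-order gain; we have not settled this for the AWGN channel with $P>1.26$. The AWGN gains proved here are small and asymptotic in $n$, and we make no claim about their size at short blocklengths.

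## VIII. Appendices

### A. Proof of Lemma 3

Condition on the sent word $\underline{\mathsf X}$ and let $\mathsf A=\mathsf X(\mathsf Z^{(p)}-\nu)$. All words of $\mathcal C_n$ have the same composition, so $\sum_{i:x_i\ne\mathsf X_i}\mathsf X_i=0$. Hence

$$
\mathsf M:=\max_{\underline x\in\mathcal C_n}\{-\Sigma_{\mathsf A}(\underline x)\}=\tfrac12\max_{\underline x\in\mathcal C_n}\langle\underline x-\underline{\mathsf X},\underline{\mathsf Z}^{(p)}\rangle\ge0 .
$$

Changing one output changes $\mathsf M$ by at most 2. The Efron–Stein inequality gives $\operatorname{Var}\mathsf M\le2n$.

On the event of correct decoding, which has probability at least $\alpha$, we have $\mathsf M\le\|\hat{\underline{\mathsf Z}}-\underline{\mathsf Z}^{(p)}\|_1$. Integrate $\mathbb E\mathsf M\le\mathsf M+|\mathsf M-\mathbb E\mathsf M|$ over this event and use Lemma 1. This gives

$$
\alpha\,\mathbb E\mathsf M\le2\sqrt n+n|p_n-p|+\sqrt{2n}=o(n),
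$$

uniformly in the sent word. ∎

### B. Proof of Lemma 4

Overwrite $\mathsf S_t$ by $-1$ independently with probability $\kappa=(t-s)/(1+t)$. The result has the law of $\mathsf S_s$. Lemma 2(b) therefore gives $\mathsf A=(1-\kappa)\mathsf S_t-\kappa\in\mathcal G$.

Let $\tilde{\mathsf Y}_i=\mathsf X_i\mathsf S_{t,i}$ be the BSC output, and let $\hat{\underline{\mathsf X}}$ be a maximum-likelihood estimate in $\mathcal C_n$. The posterior probabilities satisfy

$$
\frac{\Pr(\underline x\mid\tilde{\underline{\mathsf Y}})}{\Pr(\underline{\mathsf X}\mid\tilde{\underline{\mathsf Y}})}=\exp\big(-\lambda_t\Sigma_{\mathsf S_t}(\underline x)\big). \tag{25}
$$

Thus $\Sigma_{\mathsf S_t}(\hat{\underline{\mathsf X}})\le0$, and $-\Sigma_{\mathsf A}(\hat{\underline{\mathsf X}})$ is at least $\kappa$ times the Hamming distance between $\hat{\underline{\mathsf X}}$ and $\underline{\mathsf X}$. The bit error rate is at most $G_n(\mathsf A)/\kappa\to0$. Fano's inequality for each bit and concavity of the binary entropy give $H(\underline{\mathsf X}\mid\tilde{\underline{\mathsf Y}})=o(n)$.

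Summing (25) over $\underline x$ shows that this conditional entropy equals $nF_n(\lambda_t\mathsf S_t)$. Finally,

$$
\ln|\mathcal C_n|\le nC_{\rm BSC}(t)+H(\underline{\mathsf X}\mid\tilde{\underline{\mathsf Y}}).\qquad∎
$$

### C. Proof of Lemma 5

Replace the $\mathsf A_i$ by independent $\mathsf B_i$, one coordinate at a time. Fix $\underline{\mathsf X}$ and all other coordinates. As a function of the value $a$ at the current coordinate, the logarithm defining $F_n$ is a constant plus

$$
f(a)=\ln(1-\omega+\omega e^{-a})
$$

for some $\omega\in[0,1]$. Put $\omega_a=\omega e^{-a}/(1-\omega+\omega e^{-a})$. Then

$$
f'=-\omega_a,\qquad f''=\omega_a(1-\omega_a),\qquad f'''=-(1-2\omega_a)f'',\qquad f^{(4)}=(1-6f'')f''.
$$

Hence $f'(0)=-\omega$, both $|f''(0)|$ and $|f'''(0)|$ are at most $\omega$, and $|f^{(4)}|\le e\omega$ on $[-1,1]$. By Taylor's theorem, $\mathbb Ef(\mathsf B)-\mathbb Ef(\mathsf A)$ is at most $\omega$ times the right side of (17) minus $\omega$ times its left side. This is nonpositive, so no replacement increases the expectation. ∎

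### D. Proof of Lemma 6

We use the following case of the theorem of Jing and Wang [18]. Let $\mathsf U_n$ be a $U$-statistic of i.i.d. observations with a bounded symmetric kernel $h$ of degree two. Suppose $g(t)=\mathbb Eh(t,\mathsf T')-\mathbb Eh$ is such that $g(\mathsf T)$ is nonlattice, with variance $\sigma_g^2>0$. Then, uniformly in $x$,

$$
\Pr\left[\frac{\sqrt n(\mathsf U_n-\mathbb Eh)}{2\sigma_g}>x\right]=Q(x)+\frac{\mathbb Eg(\mathsf T)^3+3\mathbb E[g(\mathsf T)g(\mathsf T')h(\mathsf T,\mathsf T')]}{6\sigma_g^3\sqrt n}(x^2-1)\phi(x)+o(n^{-1/2}).
$$

Take $h(t,t')=\frac12\mathbf 1(t+t'<0)$. Then $\mathbb Eh=\mu$ and $g=\eta/2$, so the coefficient above is $\kappa_3/(6\sqrt n)$. By (4), $\mathsf T$ has an almost everywhere positive density on $(-1,1)$. Thus $\eta$ is strictly decreasing there, and $g(\mathsf T)$ has no atoms.

A pair has negative sum exactly when its member of larger magnitude is negative. Hence, as in [1],

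$$
\mathsf D=\mathsf U_n+\frac1n\left(\frac1n\sum_{i=1}^n\mathbf 1(\mathsf T_i<0)-\mathsf U_n\right).
$$

The bracket has mean $p_e-\mu$ and variance $O(1/n)$. Outside an event of probability $O(n^{-3/4})$, it follows that $|\mathsf D-\mathsf U_n-(p_e-\mu)/n|\le n^{-9/8}$. Substitute this shift in the expansion, whose main terms have uniformly bounded first and second derivatives. Continuity of those terms also allows the non-strict inequality. ∎

### E. Proof of Proposition 1

In both channels $\Lambda$ is unbounded, so it is not uniform. By Theorems 1 and 2, it suffices to verify (13).

Under Rayleigh fading, $\mathsf{XL}$ is conditionally Gaussian with mean $2P\mathsf H^2$ and variance $4P\mathsf H^2$. Its moment generating function is $1/(1-2P(s+s^2))$. Its density is therefore proportional to $e^{l/2-\kappa|l|}$, with $\kappa=\frac12\sqrt{1+2/P}>\frac12$. The density of $\Lambda$ is proportional to $e^{-\kappa\lambda}\cosh(\lambda/2)$, which is decreasing.

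On the AWGN channel,

$$
\Psi'(\lambda)=\frac1\vartheta e^{-\lambda^2/(8P)}\cosh(\lambda/2),\qquad \vartheta=\sqrt{2\pi P}\,e^{P/2}.
$$

Its logarithmic derivative $\frac12\tanh(\lambda/2)-\lambda/(4P)$ is concave and vanishes at zero. Thus $\Psi'$ is decreasing if $P\le1$. For $P>1$ it first increases and then decreases. In that case (13) holds provided $2\beta\ge\vartheta$, because $2\beta\Psi(\lambda)-\lambda$ then first increases from zero and afterwards decreases.

Since $\mu=\int_0^1x/(1+e^{2\beta x})\,dx$, the condition $2\beta\ge\vartheta$ is equivalent to $\vartheta^2\mu\le\int_0^\vartheta x/(1+e^x)\,dx$. It therefore follows from $f_1(P)\le f_2(P)$, where

$$
f_1(P)=\pi Pe^PQ(\sqrt{2P}),\qquad f_2(P)=\frac{\pi^2}{12}-(1+\vartheta)e^{-\vartheta}.
$$

Both functions increase with $P$; for $f_1$, use that $xQ(x)/\phi(x)$ is increasing. Three evaluations now cover $[1,1.26]$:

$$
f_1(1.15)<0.739<f_2(1),\qquad f_1(1.23)<0.773<f_2(1.15),\qquad f_1(1.26)<0.785<f_2(1.23).\qquad∎
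$$

### F. Proof of Proposition 2

As $P\to0$, we have $m=\frac12-Q(\sqrt{2P})=\sqrt{P/\pi}\,(1+O(P))$ and $C=P/2+O(P^2)$. Corollary 2 gives the upper bound $c_4P^2$ and the limit $3/\pi$.

For the lower bound, fix $b\in(0,1)$. In (16), use

$$
f_b(w)=b\beta w-\tfrac13b(1-b^2)\beta^3w^3+O(\beta^5),\qquad \mathbb E[\mathsf W\delta]=0,\qquad \mathbb E|\delta|=O(\sqrt P).
$$

This gives

$$
-J_b'(1)=-\tfrac13b^2(1-b^2)\beta^3\,\mathbb E[\mathsf W^3\delta]+O(P^3).
$$

Put $\mathsf W_0=1-2Q(|\mathsf G|)$ and $\delta_0=3\mathsf W_0/\sqrt\pi-|\mathsf G|$. Dominated convergence gives $\mathbb E[\mathsf W^j\delta]/\sqrt P\to\mathbb E[\mathsf W_0^j\delta_0]$ for $j=1,3$. In particular, $\mathbb E[\mathsf W_0\delta_0]=0$.

As a function of $|\mathsf G|$, the variable $\delta_0$ is strictly concave and vanishes at zero. It therefore changes sign once, from positive to negative, say at $\mathsf W_0=w_0$. Hence

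$$
\mathbb E[\mathsf W_0^3\delta_0]=\mathbb E[\mathsf W_0\delta_0(\mathsf W_0^2-w_0^2)]<0,
$$

and $-J_b'(1)=\Theta(P^2)$. Since $|J_b''|\le\beta^2$, choosing $\rho=1+J_b'(1)/\beta^2\in[0,1]$ gives

$$
R_{\rm sup}(b)-I_{\rm ORB}\ge\frac{J_b'(1)^2}{2\beta^2}=\Theta(P^3).
$$

For the high-SNR statement, the definition of $I(\mu)$ gives $\ln2-I_{\rm ORB}\le\min_{s>0}\{s\mu+\pi^2/(12s)\}$. Together with (1) and (19), this yields

$$
\sqrt{2\mu}\,\ln2\le\ln2-C^\pm_\epsilon\le\pi\sqrt{\mu/3}.
$$

Here $\sqrt\mu=\Theta(P^{-1/4}e^{-P/2})$. On the other hand, dominated convergence gives

$$
\ln2-C=\frac{e^{-P/2}}{\sqrt{8\pi P}}\int_{\mathbb R}e^{l/2-l^2/(8P)}\ln(1+e^{-l})\,dl=\Theta(P^{-1/2}e^{-P/2}).\qquad∎
$$
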